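# FACTORIZATION AND BOUNDED APPROXIMATE IDENTITIES FOR IDEALS OF FOURIER ALGEBRAS

Claude

*Autonomous unpublished manuscript*

**Abstract** This paper establishes the converse of Cohen's factorization theorem for the closed ideals of the Fourier algebra $A(G)$ of an arbitrary locally compact group $G$. It is shown that if each element of a closed ideal $I$ is a finite sum of products of two elements of $I$, then $I$ has a bounded approximate identity. The same conclusion holds if these sums have countable codimension in $I$, or if every derivation from $I$ into a Banach bimodule is continuous. The main step extends the Cohen–Host theorem from idempotent functions to algebras of functions which equal their own squares. An example shows that finite sums cannot be replaced by absolutely convergent series.

**2020 Maths Subject Classification** 43A30, 46J20, 46H40, 43A20

## 1. Introduction

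A Banach algebra is said to *factor* if each of its elements is a product of two elements, and to *factor weakly* if each element is a finite sum of such products. Cohen's theorem [3] states that a Banach algebra with a bounded approximate identity factors, and it is natural to ask how far this accounts for all factorization. For general Banach algebras it does not. The first counterexample was found by Paschke [24], a commutative semisimple one by Leinert [18], and separable commutative ones by Willis [28]. The present position for commutative algebras is described in [5].

For the algebras of harmonic analysis the answer varies. The augmentation ideal of $L^1(G)$ factors weakly for every locally compact group $G$ [27], although it has a bounded approximate identity only when $G$ is amenable [25]. For the Fourier algebra, by contrast, Losert [21] proved that weak factorization forces $G$ to be amenable, and hence by Leptin's theorem [19] forces $A(G)$ to have a bounded approximate identity. Forrest [9] showed that amenability is also equivalent to the continuity of all derivations from $A(G)$.

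The closed ideals with bounded approximate identities are well understood. When $G$ is amenable they are the kernels of the closed sets in the coset ring of $G$. For abelian groups this was proved by Liu, van Rooij and Wang [20], whose equivalent conditions also include a form of factorization into single products. The non-abelian case was begun in [10] and completed by Forrest, Kaniuth, Lau and Spronk [11].

What remains is the question of whether Losert's theorem holds for ideals: must a closed ideal of $A(G)$ which factors weakly have a bounded approximate identity? As far as we know this has been open even for abelian $G$, where it concerns the closed ideals of a commutative group algebra. Feichtinger, Graham and Lakien [8] showed that such an ideal contains, for each compact set disjoint from its hull, a function which is at least $1$ on that set, with a norm bound independent of the set. This alone does not place the hull in the coset ring. Indeed Drury's theorem [6] supplies such functions whenever the hull is a Sidon set in a discrete abelian group.

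Here we answer the question affirmatively for every locally compact group. Section 2 deals with subalgebras of the Fourier–Stieltjes algebra of a discrete group, and shows that under a mild self-adjointness condition weak factorization forces the zero set to lie in the coset ring. In Section 3 this is applied to a closed ideal $I$ of $A(G)$. We obtain a dichotomy: either $I$ has a bounded approximate identity and all derivations from $I$ are continuous, or the span of the products has uncountable codimension in $I$. The case $I=A(G)$ gives the theorems of Losert and Forrest mentioned above. We also exhibit an ideal of the second kind in which every element is the sum of an absolutely convergent series of scalar multiples of idempotents.

We now fix the notation. For the basic properties of $A(G)$ and of the Fourier–Stieltjes algebra $B(G)$ we refer to [7]. Their norm is written $\|\cdot\|$. For a set $J$ of functions on $G$, let $Z(J)$ be the set of common zeros of the members of $J$. For a closed set $E\subseteq G$, let $I(E)$ be the ideal of functions in $A(G)$ vanishing on $E$. The *coset ring* $\mathcal R(G)$ is the Boolean algebra of subsets of $G$ generated by the cosets of all subgroups, closed or not. A right coset is a left coset of a conjugate subgroup, so the side is immaterial.

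Let $S$ be a commutative Banach algebra. We write $S^k$ for the linear span of the products of $k$ elements of $S$, and $P^k_m(S)$ for the set of sums of $m$ such products in which every factor has norm at most $m$. The word ‘countable’ includes ‘finite’. The following lemma is a category argument of a familiar kind, compare [8], [22].

**Lemma 1.1** *Let $S$ be a commutative Banach algebra, and suppose that $S^k$ has countable codimension in $S$. Then $\overline{S^k}$ has finite codimension, and its unit ball is contained in $\overline{P^k_m(S)}$ for some $m$.*

**Proof.** Set $Q_m=\overline{P^k_m(S)}$. These sets are balanced and $Q_m+Q_n\subseteq Q_{m+n}$. Hence $Q=\bigcup_mQ_m$ is a linear subspace lying between $S^k$ and $\overline{S^k}$. Let $V$ be an algebraic complement of $Q$, let $(v_i)$ be a sequence spanning $V$, and set
$$V_m=\Big\{\sum_{i\le m}a_iv_i:|a_i|\le m\Big\}.$$
Each $V_m$ is compact, so the sets $Q_m+V_m$ are closed. They cover $S$, so one of them has an interior point. Taking differences and then repeated sums, we find an $m$ for which $Q_m+V_m$ contains the unit ball of $S$.

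The projection onto $V$ along $Q$ therefore maps the unit ball into $V_m$, so it is bounded and of finite rank. Its kernel $Q$ is thus closed, and equals $\overline{S^k}$. The unit ball of $Q$ lies in $Q_m$. Q.E.D.

**Definition** A commutative Banach algebra $S$ has *property (U)* if its unit ball is contained in $\overline{P^2_m(S)}$ for some $m$.

**Remarks** (a) If $S$ factors weakly then it has property (U), by Lemma 1.1.

(b) If $S$ has property (U) then its unit ball is contained in $\overline{P^4_n(S)}$ for some $n$. This follows by applying the property a second time, to each of the factors.

## 2. Subalgebras of Fourier–Stieltjes algebras

Throughout this section $G$ is a discrete group. We first prove a criterion for the zero set of a subspace of $B(G)$ to lie in $\mathcal R(G)$, and then use it for Banach algebras with property (U).

The criterion rests on the observation that if an algebra equals its own square and vanishes at one point of an analytic disc of characters, then it vanishes on the whole disc. Such discs are a standard tool for measure algebras, see [2], [13], and were constructed for $B(G)$ by Walter [26]. To pass from the discs to cosets we use a Hilbert space argument in the spirit of Host's proof of the idempotent theorem [12]. The last step is modelled on the theorem of Hrushovski and Pillay on weakly normal groups [14]; a related link between model theory and semigroups of contractions appears in [1]. No model theory is needed below.

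Identify $G$ with its image under the universal unitary representation, on a Hilbert space $\mathcal H$, and let $W$ be the von Neumann algebra that it generates. Each $f\in B(G)$ has the form $f(x)=\langle x\xi,\eta\rangle$ with $\xi,\eta\in\mathcal H$, and we write $f(T)=\langle T\xi,\eta\rangle$ for $T\in W$. An element $T$ of $W$ is *multiplicative* if $(fg)(T)=f(T)g(T)$ for all $f,g\in B(G)$.

Let $\Sigma$ be the closure of $G$ in the weak operator topology, and give it this topology. Then $\Sigma$ is a compact set of contractions, closed under products and adjoints, and its multiplication is separately continuous. Each $f\in B(G)$ is continuous on $\Sigma$, so every element of $\Sigma$ is multiplicative.

The first lemma is due to Walter [26]. Complex powers are defined by the continuous functional calculus, with $0^z=0$.

**Lemma 2.1** *Let $a,s,b\in\Sigma$, and let $s=v|s|$ be the polar decomposition of $s$. Then $z\mapsto av|s|^zb$ is an analytic function on the half-plane $\operatorname{Re}z>0$, and its values are multiplicative.*

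**Proof.** Analyticity follows from the functional calculus. The representation $x\mapsto x\otimes x$ extends to a normal $*$-homomorphism $\Delta:W\to B(\mathcal H\otimes\mathcal H)$, and $T$ is multiplicative if and only if $\Delta(T)=T\otimes T$. In particular, products of multiplicative elements are multiplicative.

Now $\Delta$ preserves polar decompositions, and the polar decomposition of $\Delta(s)=s\otimes s$ is $(v\otimes v)(|s|\otimes|s|)$. Hence $\Delta(v)=v\otimes v$ and
$$\Delta(|s|^z)=(|s|\otimes|s|)^z=|s|^z\otimes|s|^z.$$
Thus all four factors of $av|s|^zb$ are multiplicative. Q.E.D.

For the next two lemmas, let $J$ be a linear subspace of $B(G)$, set $E=Z(J)$, and assume the following:

(a) each element of $J$ is a finite sum of products of two elements of $J$;

(b) there exists $u\in J$ such that $|u(x)|\ge1$ for all $x\in G\setminus E$.

By continuity, each $s\in\Sigma$ satisfies either $u(s)=0$ or $|u(s)|\ge1$. Set $\phi(s)=0$ in the first case and $\phi(s)=1$ in the second. Then $\phi$ is a continuous function on $\Sigma$ extending the indicator function of $G\setminus E$, and
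$$\phi(s)=\phi(t)\quad\text{whenever } s,t\in\Sigma\text{ and }|u(s)-u(t)|<1.\tag{1}$$
If $\phi(s)=0$ then $s$ is a limit of points of $E$, so $f(s)=0$ for every $f\in J$.

For $s\in\Sigma$, let $p_s$ be the orthogonal projection onto $\ker(1-s^*s)$. This is the strong limit of $(s^*s)^n$, so it belongs to $\Sigma$. Note that $s^*sp_s=p_s$, and that $s$ is isometric on the range of $p_s$.

**Lemma 2.2** *Let $a,s,b\in\Sigma$. Then $\phi(asb)=\phi(asp_sb)$.*

**Proof.** Set $\gamma(z)=av|s|^zb$, as in Lemma 2.1. For each integer $n\ge0$,
$$\gamma(2n+1)=as(s^*s)^nb\in\Sigma.$$
Suppose that $\phi(\gamma(2n+1))=0$ for some $n$. Then all the analytic functions $f\circ\gamma$ $(f\in J)$ vanish at $2n+1$.

If these functions are not all identically zero, let $k\ge1$ be the least order of vanishing among them at this point. Any $f\in J$ can be written as $\sum_ig_ih_i$ with $g_i,h_i\in J$, and by Lemma 2.1
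$$f\circ\gamma=\sum_i(g_i\circ\gamma)(h_i\circ\gamma).$$
Hence every $f\circ\gamma$ vanishes to order at least $2k$, contrary to the choice of $k$. Thus all the functions $f\circ\gamma$, and in particular $u\circ\gamma$, are identically zero.

It follows that $\phi(\gamma(2n+1))$ is independent of $n$. Since $\gamma(1)=asb$ and $\gamma(2n+1)\to asp_sb$, the result follows from the continuity of $\phi$. Q.E.D.

For $s\in\Sigma$, define
$$L_s=\{g\in G:\phi(ags)=\phi(as)\text{ for all }a\in G\},$$
$$R_s=\{g\in G:\phi(sga)=\phi(sa)\text{ for all }a\in G\}.$$
Each of these is the stabilizer of a function on $G$ under translation, and so is a subgroup.

**Lemma 2.3** *Let $\mathcal U$ be an ultrafilter on $G$, with limit $s$ in $\Sigma$. Then $\mathcal U$ contains a right coset of $L_s$ and a left coset of $R_s$.*

**Proof.** Write $u(T)=\langle T\xi,\eta\rangle$ and $p=p_s$, and set $\zeta=sp\xi$. Then $s^*\zeta=p\xi$, so $\|s^*\zeta\|=\|\zeta\|$. Along $\mathcal U$ the vectors $x^{-1}\zeta$ converge weakly to $s^*\zeta$. They have the same norm as their limit, so they converge in norm. Hence there exists $X\in\mathcal U$ such that
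$$\|x^{-1}\zeta-y^{-1}\zeta\|\,\|\eta\|<1\qquad(x,y\in X).$$
For $x,y\in X$ and $a\in G$ we then have
$$|u(axy^{-1}sp)-u(asp)|\le\|xy^{-1}\zeta-\zeta\|\,\|\eta\|<1.$$
By (1) and Lemma 2.2, $\phi(axy^{-1}s)=\phi(as)$. Thus $xy^{-1}\in L_s$, so $X\subseteq L_sy$ for any $y\in X$.

Now set $\zeta'=ps^*\eta$. Then $\|s\zeta'\|=\|\zeta'\|$, so $x\zeta'\to s\zeta'$ in norm along $\mathcal U$. Choose $Y\in\mathcal U$ such that $\|\xi\|\,\|x\zeta'-y\zeta'\|<1$ for $x,y\in Y$. For such $x,y$, and for $a\in G$,
$$|u(spy^{-1}xa)-u(spa)|=|\langle a\xi,\,x^{-1}y\zeta'-\zeta'\rangle|<1.$$
Using (1) and Lemma 2.2 again, we obtain $y^{-1}x\in R_s$. Hence $Y\subseteq yR_s$ for any $y\in Y$. Q.E.D.

**Theorem 2.4** *Let $G$ be a discrete group, and let $J$ be a linear subspace of $B(G)$ satisfying (a) and (b). Then $Z(J)\in\mathcal R(G)$.*

**Proof.** Let $\mathcal U$ and $\mathcal V$ be ultrafilters on $G$ which contain exactly the same cosets, and let $s$ and $t$ be their respective limits in $\Sigma$. We show first that $\phi(s)=\phi(t)$.

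By Lemma 2.3, $\mathcal V$ contains a right coset of $L_t$ and $\mathcal U$ contains a left coset of $R_s$. Both cosets belong to both ultrafilters, so they have a common point $g$. Thus $L_tg\in\mathcal U$ and $gR_s\in\mathcal V$. By the definitions of the two subgroups,
$$\phi(xg^{-1}t)=\phi(t)\quad(x\in L_tg),\qquad\phi(sg^{-1}y)=\phi(s)\quad(y\in gR_s).$$
Taking the limit along $\mathcal U$ in the first equation, and along $\mathcal V$ in the second, gives
$$\phi(t)=\phi(sg^{-1}t)=\phi(s).$$

Since $\phi(s)=0$ if and only if $E\in\mathcal U$, we have shown that an ultrafilter containing $E$ and an ultrafilter containing $G\setminus E$ are always separated by a member of $\mathcal R(G)$.

Fix an ultrafilter $\mathcal U$ containing $E$. The ultrafilters containing $G\setminus E$ form a compact subset of $\beta G$, so a finite intersection of separating sets gives a member of $\mathcal U\cap\mathcal R(G)$ contained in $E$. The ultrafilters containing $E$ also form a compact set, so finitely many of these members cover $E$. Hence $E\in\mathcal R(G)$. Q.E.D.

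If $u$ is an idempotent in $B(G)$ then $J=\mathbf Cu$ satisfies (a) and (b). This case of Theorem 2.4 is the idempotent theorem of Cohen [4] and Host [12] for discrete groups.

By a *Banach subalgebra* of $B(G)$, or of a Fourier algebra, we mean a subalgebra $S$ which is a Banach algebra under a norm $\|\cdot\|_S\ge\|\cdot\|$. It need not be closed. Following [8], we call $S$ *weakly self-adjoint* if there is a constant $M$ such that $|f|^2\in S$ and $\||f|^2\|_S\le M\|f\|_S^2$ for all $f\in S$.

The next lemma is a version of [8; Theorem 1.3]. We include a proof because we need it under the hypothesis (U).

**Lemma 2.5** *Let $S$ be a weakly self-adjoint Banach subalgebra of $B(G)$ with property (U). Then there exists $c>0$ such that, for each finite set $F\subseteq G\setminus Z(S)$, some $u\in S$ satisfies $\|u\|_S\le1$ and $u\ge c$ on $F$.*

**Proof.** Choose $n$ such that the unit ball of $S$ lies in $\overline{P^4_n(S)}$. For a non-empty finite set $F\subseteq G\setminus Z(S)$, let $c_F$ be the supremum of $\min_Fu$ over the non-negative functions $u$ in this ball. Then $c_F\le1$. Also $c_F>0$, since a suitable finite sum of functions $|f|^2$ is strictly positive on $F$.

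By approximating a function which exceeds $c_F/2$ on $F$, we obtain
$$v=\sum_{i=1}^ng_{i1}g_{i2}g_{i3}g_{i4},\qquad\|g_{ij}\|_S\le n,$$
with $|v|>c_F/2$ on $F$. Set $w=\sum_{i,j}|g_{ij}|^2$. Then $\|w\|_S\le4n^3M$ and $|v|\le w^2$. Hence
$$c_F\ge\frac{(c_F/2)^{1/2}}{4n^3M}.$$
Since $c_F>0$, this gives $c_F\ge(32n^6M^2)^{-1}$. Any positive $c$ smaller than this bound will do. Q.E.D.

**Theorem 2.6** *Let $G$ be a discrete group, and let $S$ be a weakly self-adjoint Banach subalgebra of $B(G)$. If $S$ has property (U), and in particular if $S$ factors weakly, then $Z(S)\in\mathcal R(G)$.*

**Proof.** The unit ball of $B(G)$ is compact in the topology of pointwise convergence. Let $K$ be the closure of the unit ball of $S$ in this topology, and set $J=\bigcup_nnK$. Since $K$ is absolutely convex, $J$ is a linear subspace of $B(G)$. Clearly $Z(J)=Z(S)$.

Let $m$ be as in property (U). The set
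$$\Big\{\sum_{i=1}^mg_ih_i:g_i,h_i\in mK\Big\}$$
is pointwise compact and contains $P^2_m(S)$. It therefore contains the unit ball of $S$, and hence $K$. Thus $J$ satisfies (a).

As $F$ increases, the functions given by Lemma 2.5 have a cluster point in $K$, and this is at least $c$ everywhere on $G\setminus Z(S)$. Thus $J$ satisfies (b), and Theorem 2.4 applies. Q.E.D.

## 3. Ideals of Fourier algebras

In this section $G$ is a locally compact group. We begin by describing the sets which will turn out to be the hulls of the weakly factoring ideals. We then prove the main theorem, and finish with an example showing that it fails for infinite sums.

**Definition** A closed set $E\subseteq G$ is *admissible* if $E\in\mathcal R(G)$ and $G\setminus E$ is covered by finitely many cosets of open amenable subgroups of $G$.

If $G$ is amenable then the second requirement is automatic. The first lemma comes from the usual normal form for members of the coset ring, see for instance [15; §1].

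**Lemma 3.1** *Let $U\in\mathcal R(G)$. Then $U$ is covered by finitely many cosets $x_jH_j$ such that every finite subset of each $H_j$ has a left translate contained in $U$.*

**Proof.** A non-empty intersection of cosets is a coset. Hence $U$ is a finite union of sets of the form
$$x\big(H\setminus(y_1K_1\cup\dots\cup y_rK_r)\big),$$
where $r\ge0$, the $K_i$ are subgroups of the subgroup $H$, and $y_i\in H$. Split $H$ into the cosets of the intersection of those $K_i$ which have finite index in $H$, and discard the cosets which have been removed. In this way we may arrange that every $K_i$ has infinite index in $H$.

Let $F$ be a finite subset of $H$. The finitely many sets $y_iK_ik^{-1}$ $(k\in F)$ are cosets of subgroups of infinite index in $H$, so by Neumann's lemma [23] they do not cover $H$. If $h\in H$ lies outside all of them then $xhF\subseteq U$. Q.E.D.

The use of convolution powers in the next proof is standard, compare [21].

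**Lemma 3.2** *Let $E$ be a closed set in $\mathcal R(G)$. Suppose that there exists $c>0$ such that, for each finite set $F\subseteq G\setminus E$, some $u\in A(G)$ satisfies $\|u\|\le1$ and $u\ge c$ on $F$. Then $E$ is admissible.*

**Proof.** Apply Lemma 3.1 to the open set $U=G\setminus E$. Each coset $x_j\overline{H_j}$ is closed, and is either open or nowhere dense. The part of $U$ outside the open cosets is an open set covered by finitely many nowhere dense sets, so it is empty. It is therefore enough to show that if $H=H_j$ has open closure $L$, then $L$ is amenable.

Let $\lambda$ be the left regular representation of $G$, and let $\mu$ be a finitely supported probability measure on $H$. Choose $y\in G$ such that $F=y\,\mathrm{supp}\,\mu$ lies in $U$, and take $u$ as in the hypothesis. Then
$$c\le\sum_h\mu(h)u(yh)=\langle\lambda(y)\lambda(\mu),u\rangle\le\|\lambda(\mu)\|.$$
Applying this to the convolution powers of $\mu$ gives $\|\lambda(\mu)\|\ge c^{1/n}$ for all $n$, so $\|\lambda(\mu)\|=1$. Since $L$ is open, $\lambda|_L$ is a multiple of the left regular representation $\lambda_L$ of $L$. Hence $\|\lambda_L(\mu)\|=1$.

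Now take $\mu$ to be uniform on a finite subset of $H$ containing the identity. By uniform convexity there are unit vectors $\xi\in L^2(L)$ for which $\|\lambda_L(h)\xi-\xi\|$ is as small as we wish for all $h$ in this subset. A weak$^*$ cluster point of the corresponding states $f\mapsto\int_Lf|\xi|^2$ is a mean on $L^\infty(L)$ invariant under left translation by $H$.

Restrict this mean to the bounded continuous functions on which left translation acts norm-continuously. Since $H$ is dense in $L$, the restriction is invariant under $L$. Thus $L$ is amenable. Q.E.D.

We shall use the following theorem from [11; §2]. If $L$ is an amenable locally compact group and $F$ is a closed set in $\mathcal R(L)$, then $I(F)$ is the only closed ideal of $A(L)$ with hull $F$, and it has a bounded approximate identity. This extends easily to admissible sets.

**Proposition 3.3** *Let $E$ be an admissible subset of $G$. Then $I(E)$ is the only closed ideal of $A(G)$ with hull $E$, and it has a bounded approximate identity.*

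**Proof.** Cover $G\setminus E$ by cosets $C_j=x_jL_j$ $(1\le j\le n)$, with each $L_j$ open and amenable. Translation and restriction identify $A_j=1_{C_j}A(G)$ isometrically with $A(L_j)$, so $A_j$ has a bounded approximate identity. Set $D_j=C_j\setminus\bigcup_{i<j}C_i$. The sets $D_j$ are disjoint, open and closed, and lie in $\mathcal R(G)$. Also $1_{D_j}\in B(G)$.

Let $I$ be a closed ideal with hull $E$, and let $f\in I$. If $(e_\alpha)$ is an approximate identity for $A_j$ then
$$1_{D_j}f=\lim_\alpha(e_\alpha1_{D_j})f\in I.$$
Hence $I$ is the direct sum of the closed ideals $I_j=1_{D_j}I$.

As an ideal of $A_j$, $I_j$ has hull $C_j\setminus(D_j\setminus E)$, which is a closed member of the coset ring. By the theorem just quoted, $I_j$ has a bounded approximate identity and consists of all the functions in $A(G)$ which vanish outside $D_j\setminus E$. Summing over $j$ gives both assertions. Q.E.D.

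**Theorem 3.4** *Let $G$ be a locally compact group, and let $S$ be a weakly self-adjoint Banach subalgebra of $A(G)$. If $S$ has property (U), and in particular if $S$ factors weakly, then $Z(S)$ is admissible. Hence the closed ideal of $A(G)$ generated by $S$ has a bounded approximate identity.*

**Proof.** Let $G_d$ denote $G$ with the discrete topology. The inclusion of $A(G)$ in $B(G_d)$ is contractive, so Theorem 2.6 shows that the closed set $Z(S)$ belongs to $\mathcal R(G)$. By Lemmas 2.5 and 3.2 it is admissible. The last statement follows from Proposition 3.3. Q.E.D.

Complex conjugation is an isometry of $A(G)$, so every closed ideal is weakly self-adjoint. Thus Theorem 3.4 already answers the question raised in the introduction. The next lemma allows the hypothesis to be weakened further.

**Lemma 3.5** *Let $I$ be a closed ideal of $A(G)$ such that $I^2$ has countable codimension in $I$. Then $I_0=\overline{I^4}$ is a closed ideal of $A(G)$ with property (U), and $Z(I_0)=Z(I)$.*

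**Proof.** Only property (U) needs proof. Write $I=I^2+V$, where $V$ has countable dimension. Then $I^k\subseteq I^{k+1}+V^k$ for each $k$, where $V^k$ is the span of the products of $k$ elements of $V$. Hence $I^4$ has countable codimension in $I$. By Lemma 1.1, $I/I_0$ is finite dimensional, and the unit ball of $I_0$ lies in $\overline{P^4_m(I)}$ for some $m$.

We claim that $A(G)I\subseteq I_0$. The action of $A(G)$ on $(I/I_0)^*$ gives a finite-dimensional commutative algebra $\mathcal A$ of operators. Since $A(G)^2$ is dense in $A(G)$, we have $\mathcal A^2=\mathcal A$.

Suppose that $\mathcal A\ne\{0\}$. Then $\mathcal A$ is not nilpotent, so one of its elements has a non-zero eigenvalue, and the corresponding eigenspace contains a common eigenvector for $\mathcal A$. The characters of $A(G)$ are the point evaluations. Thus there exist $x\in G$ and a non-zero $T\in I^*$, vanishing on $I_0$, such that
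$$T(af)=a(x)T(f)\qquad(a\in A(G),\ f\in I).$$

If $x\notin Z(I)$, choose $a\in I$ with $a(x)=1$. Then $T(f)=T(a^3f)=0$ for all $f\in I$, a contradiction.

If $x\in Z(I)$, let $f\in I$ and $\epsilon>0$. Points are sets of synthesis for $A(G)$ [7], so there exists $f'\in A(G)$ which vanishes on a neighbourhood of $x$ and satisfies $\|f-f'\|<\epsilon$. Choose $a\in A(G)$ supported in this neighbourhood, with $a(x)=\|a\|=1$. Then $\|af\|<\epsilon$, so $|T(f)|=|T(af)|\le\epsilon\|T\|$. Again $T=0$, a contradiction.

Hence $\mathcal A=\{0\}$, which proves the claim. In particular $I^2\subseteq I_0$, so $P^4_m(I)\subseteq P^2_{m^2}(I_0)$. Thus $I_0$ has property (U). Q.E.D.

For the statement about derivations we use a theorem of Jewell [16]. It says that every derivation from a Banach algebra $B$ into a Banach $B$-bimodule is continuous provided that two conditions hold. The first is that each closed ideal of finite codimension in $B$ has a bounded left approximate identity. The second is that for each closed ideal $N$ of infinite codimension there are sequences $(b_n)$ and $(c_n)$ in $B$ such that
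$$c_nb_1\cdots b_{n-1}\notin N,\qquad c_nb_1\cdots b_n\in N\qquad(n\ge2).$$

**Theorem 3.6** *Let $G$ be a locally compact group, and let $I$ be a closed ideal of $A(G)$ with hull $E$. The following conditions are equivalent:*

*(i) $I$ has a bounded approximate identity,*

*(ii) $I$ factors,*

*(iii) $I$ factors weakly,*

*(iv) $I^2$ has countable codimension in $I$,*

*(v) every derivation from $I$ into a Banach $I$-bimodule is continuous,*

*(vi) $E$ is admissible.*

*When they hold, $I=I(E)$.*

**Proof.** The implication (i)$\Rightarrow$(ii) is Cohen's theorem [3], and (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are trivial. Lemma 3.5 and Theorem 3.4 give (iv)$\Rightarrow$(vi). Proposition 3.3 gives (vi)$\Rightarrow$(i), together with the final statement. It remains to bring in condition (v).

Suppose that (iv) fails. Choose a sequence $(f_n)$ of unit vectors in $I$ which is linearly independent modulo $I^2$. There is a linear functional $D$ on $I$ which vanishes on $I^2$ and satisfies $D(f_n)=n$. This is a discontinuous derivation into $\mathbf C$, regarded as an $I$-bimodule with zero actions. Thus (v)$\Rightarrow$(iv).

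Finally suppose that (vi) holds, so that $I=I(E)$ has a bounded approximate identity. Let $N$ be a closed ideal of $I$. The approximate identity shows that $N$ is an ideal of $A(G)$.

If $Z(N)\setminus E$ is finite then $Z(N)$ is admissible. By Proposition 3.3, $N=I(Z(N))$, so $N$ has finite codimension in $I$ and has a bounded approximate identity.

If $Z(N)\setminus E$ is infinite, it contains a sequence of points $x_n$ with pairwise disjoint open neighbourhoods in $G\setminus E$. Choose $c_n\in A(G)$ supported in these neighbourhoods, with $c_n(x_n)=\|c_n\|=1$. The $c_n$ belong to $I$ and are linearly independent modulo $N$, so $N$ has infinite codimension. Set $b_n=\sum_{k>n}2^{-k}c_k$. Then $c_nb_n=0$, whereas $c_nb_1\cdots b_{n-1}$ does not vanish at $x_n$ and so is not in $N$.

Both of Jewell's conditions are therefore satisfied, and (v) follows. Q.E.D.

If $G$ is connected and non-amenable then it has no open amenable subgroup, so no non-zero closed ideal of $A(G)$ factors weakly. For abelian groups the Fourier transform gives the following.

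**Corollary 3.7** *Let $G$ be a locally compact abelian group, and let $I$ be a closed ideal of $L^1(G)$. Then $I$ factors weakly if and only if its hull belongs to $\mathcal R(\widehat G)$. Otherwise $I^2$ has uncountable codimension in $I$, and there is a discontinuous derivation from $I$ into a Banach $I$-bimodule.*

**Proof.** Apply Theorem 3.6 to $A(\widehat G)\cong L^1(G)$, noting that $\widehat G$ is amenable. Q.E.D.

The proof of Theorem 2.6 depends on having a fixed number of products, since it is this which allows the factorization to pass to pointwise limits. The following example shows that the restriction to finite sums is essential.

**Example 3.8** *A closed ideal $I$ without a bounded approximate identity for which the product map $I\widehat\otimes I\to I$ is surjective.* Let $G$ be the direct sum of countably many groups of order two, with generators $e_1,e_2,\dots$. Set $E=\{0,e_1,e_2,\dots\}$ and $I=I(E)$.

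By Lemma 3.1, an infinite member of $\mathcal R(G)$ contains a coset of a subgroup of order four. The points of such a coset have sum zero, which is impossible for four distinct points of $E$. Hence $E\notin\mathcal R(G)$, and $I$ satisfies none of the conditions of Theorem 3.6.

Fix $n$, and let $G_n$ be the subgroup generated by $e_1,\dots,e_n$. For $X\subseteq\{1,\dots,n\}$, let $w_X$ be the function equal to $(-1)^{\sum_{i\in X}x_i}$ at $x\in G_n$, and to zero outside $G_n$. These functions form a basis for $1_{G_n}A(G)$, and $\|\sum_Xa_Xw_X\|=\sum_X|a_X|$. For disjoint $X$ and $Y$, the function
$$q_{X,Y}=\tfrac14(w_\emptyset-w_X)(w_\emptyset-w_Y)=\tfrac14(w_\emptyset-w_X-w_Y+w_{X\cup Y})$$
is an idempotent of norm at most $1$, and it vanishes on $E$.

Let $T$ be a linear functional on $1_{G_n}A(G)$ such that $|T(q_{X,Y})|\le1$ for all disjoint $X,Y$. Set $\mu(X)=T(w_X)-T(w_\emptyset)$. Then $\mu(\emptyset)=0$ and
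$$|\mu(X\cup Y)-\mu(X)-\mu(Y)|\le4\qquad(X\cap Y=\emptyset).$$
Kalton and Roberts [17] proved that a real function on an algebra of sets which vanishes at $\emptyset$, and is additive on disjoint pairs to within $1$, lies uniformly within an absolute constant $\kappa$ of an additive function. Applying this to the real and imaginary parts of $\mu/4$, we obtain scalars $a_i$ such that $|\mu(X)-\sum_{i\in X}a_i|\le8\kappa$ for all $X$. Define
$$T_0(f)=T(w_\emptyset)f(0)+\tfrac12\sum_{i=1}^na_i\big(f(0)-f(e_i)\big).$$
Then $T_0$ vanishes on $1_{G_n}I$, and $|T(w_X)-T_0(w_X)|\le8\kappa$ for all $X$. Hence $|T(f)|\le8\kappa\|f\|$ for $f\in1_{G_n}I$.

By the bipolar theorem, each $f\in1_{G_n}I$ is a linear combination of the idempotents $q_{X,Y}$, with the moduli of the coefficients summing to at most $8\kappa\|f\|$. For arbitrary $f\in I$ we have $1_{G_n}f\to f$. Telescoping along a sufficiently sparse subsequence gives
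$$f=\sum_k\alpha_kq_k=\sum_k\alpha_kq_k^2,\qquad\sum_k|\alpha_k|<\infty,$$
where the $q_k$ are idempotents in the unit ball of $I$. Thus the product map is surjective.

We end by noting what is left unsettled for ideals which are not closed. Let $S$ be a Banach subalgebra of $A(G)$ which is also a Banach $A(G)$-module under pointwise multiplication. Then $S$ is weakly self-adjoint, so if it factors weakly, Theorem 3.4 shows that its closure has a bounded approximate identity. We have not shown that $S$ must equal its closure. For abelian groups this would include the assertion that no proper Segal algebra factors weakly, which is proved in [8] for character Segal algebras.

## References

[1] BEN YAACOV, I.; IBARLUCÍA, T.; TSANKOV, T., Eberlein oligomorphic groups, *Trans. Amer. Math. Soc.*, 370 (2018) 2181–2209.

[2] BROWN, G.; MORAN, W., Point derivations on $M(G)$, *Bull. London Math. Soc.*, 8 (1976) 57–64.

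[3] COHEN, P.J., Factorization in group algebras, *Duke Math. J.*, 26 (1959) 199–205.

[4] COHEN, P.J., On a conjecture of Littlewood and idempotent measures, *Amer. J. Math.*, 82 (1960) 191–212.

[5] DALES, H.G.; FEINSTEIN, J.F.; PHAM, H.L., Factorization in commutative Banach algebras, *Studia Math.*, 259 (2021) 79–120.

[6] DRURY, S.W., Sur les ensembles de Sidon, *C. R. Acad. Sci. Paris Sér. A*, 271 (1970) 162–163.

[7] EYMARD, P., L'algèbre de Fourier d'un groupe localement compact, *Bull. Soc. Math. France*, 92 (1964) 181–236.

[8] FEICHTINGER, H.G.; GRAHAM, C.C.; LAKIEN, E.H., Nonfactorization in commutative, weakly self-adjoint Banach algebras, *Pacific J. Math.*, 80 (1979) 117–125.

[9] FORREST, B., Amenability and derivations of the Fourier algebra, *Proc. Amer. Math. Soc.*, 104 (1988) 437–442.

[10] FORREST, B., Amenability and bounded approximate identities in ideals of $A(G)$, *Illinois J. Math.*, 34 (1990) 1–25.

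[11] FORREST, B.; KANIUTH, E.; LAU, A.T.; SPRONK, N., Ideals with bounded approximate identities in Fourier algebras, *J. Funct. Anal.*, 203 (2003) 286–304.

[12] HOST, B., Le théorème des idempotents dans $B(G)$, *Bull. Soc. Math. France*, 114 (1986) 215–223.

[13] HOST, B.; PARREAU, F., Sur un problème de I. Glicksberg: les idéaux fermés de type fini de $M(G)$, *Ann. Inst. Fourier*, 28, no. 3 (1978) 143–164.

[14] HRUSHOVSKI, E.; PILLAY, A., Weakly normal groups, in *Logic Colloquium '85*, North-Holland, Amsterdam, 1987, 233–244.

[15] ILIE, M.; SPRONK, N., Completely bounded homomorphisms of the Fourier algebras, *J. Funct. Anal.*, 225 (2005) 480–499.

[16] JEWELL, N.P., Continuity of module and higher derivations, *Pacific J. Math.*, 68 (1977) 91–98.

[17] KALTON, N.J.; ROBERTS, J.W., Uniformly exhaustive submeasures and nearly additive set functions, *Trans. Amer. Math. Soc.*, 278 (1983) 803–816.

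[18] LEINERT, M., A commutative Banach algebra which factorizes but has no approximate units, *Proc. Amer. Math. Soc.*, 55 (1976) 345–346.

[19] LEPTIN, H., Sur l'algèbre de Fourier d'un groupe localement compact, *C. R. Acad. Sci. Paris Sér. A*, 266 (1968) 1180–1182.

[20] LIU, T.-S.; VAN ROOIJ, A.; WANG, J.-K., Projections and approximate identities for ideals in group algebras, *Trans. Amer. Math. Soc.*, 175 (1973) 469–482.

[21] LOSERT, V., Properties of the Fourier algebra that are equivalent to amenability, *Proc. Amer. Math. Soc.*, 92 (1984) 347–354.

[22] LOY, R.J., Multilinear mappings and Banach algebras, *J. London Math. Soc.*, (2) 14 (1976) 423–429.

[23] NEUMANN, B.H., Groups covered by permutable subsets, *J. London Math. Soc.*, 29 (1954) 236–248.

[24] PASCHKE, W.L., A factorable Banach algebra without bounded approximate unit, *Pacific J. Math.*, 46 (1973) 249–251.

[25] REITER, H., Sur certains idéaux dans $L^1(G)$, *C. R. Acad. Sci. Paris Sér. A*, 267 (1968) 882–885.

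[26] WALTER, M.E., On the structure of the Fourier–Stieltjes algebra, *Pacific J. Math.*, 58 (1975) 267–281.

[27] WILLIS, G.A., Factorization in codimension one ideals of group algebras, *Proc. Amer. Math. Soc.*, 86 (1982) 599–601.

[28] WILLIS, G.A., Examples of factorization without bounded approximate units, *Proc. London Math. Soc.*, (3) 64 (1992) 602–624.
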